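# The Probability of Mass Inflation in Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mass inflation in the near-extremal limit of the spherically symmetric Einstein–Maxwell–scalar system, where the constraints can be solved exactly and both geometry and matter can be quantized. The mass function at the Cauchy horizon becomes a self-adjoint operator, and we find the probability that it diverges for every state of the influx. This probability equals the trace distance between the influx and the Hartle–Hawking state in an arbitrarily small neighbourhood of the Cauchy horizon. It is one for every other stationary mixing influx, even when the mean stress tensor vanishes identically. It is zero for every classical influx under which the black hole settles down. For a Price tail the mean mass diverges, but the mass is finite with probability one, and its logarithm obeys a Fréchet law in the classical limit.

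## 1. Introduction

The Reissner–Nordström black hole is the simplest spacetime in which regular initial data fail to determine the future of an infalling observer. The failure occurs at the Cauchy horizon. Radiation that enters the hole at late times reaches this surface with an unbounded blueshift, which suggests that it is replaced by a singularity, as strong cosmic censorship requires [1].

Poisson and Israel [2] showed how the singularity forms. When the blueshifted influx crosses an outflux, the local mass function grows exponentially in advanced time. An influx with a power-law tail is enough to drive this mass inflation, which has since been established rigorously in spherical symmetry for suitable tails [3].

Oda [4] asked whether the phenomenon survives the quantization of gravity. Working on two intersecting null surfaces as in [5], he solved the Wheeler–DeWitt equation approximately near the apparent horizons. For special solutions describing a steady influx he found that the expectation value of the mass diverges, and concluded that the classical picture is unchanged.

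Later work has followed two lines. Wheeler–DeWitt wave functions have been obtained for homogeneous interiors, and some suggest that mass inflation is suppressed [6], but these models contain no crossing fluxes. For quantum fields on a classical background, the mean stress tensor generally diverges at the Cauchy horizon [7], and entanglement and correlation functions give further obstructions to extending the state [8]. Jackiw–Teitelboim (JT) gravity has been examined at this level in [9]. Klein and Zahn [10] found that the stress tensor fluctuations are as large as the mean, and expected a typical realization to be singular even when the mean is not. Expectation values therefore cannot settle the question. To our knowledge, the probability of mass inflation has not been determined in any quantum field theory with dynamical gravity.

In this article we determine it in the near-extremal limit of the system studied in [4]. In this limit the theory can be quantized with no expansion in $\hbar$ and no truncation of the radial modes. The main result, Eq. (20), gives the probability for an arbitrary state of the influx. For a steady influx it strengthens Oda's divergence of the mean to a divergence with probability one. For the decaying influx of Poisson and Israel it shows that quantization does change the classical picture.

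Section 2 solves the constraints and constructs the mass operator. Section 3 establishes the properties of quantum states near the Cauchy horizon that we need. Section 4 derives the probability of mass inflation and evaluates it. Section 5 discusses the scope of the results.

## 2. Canonical formalism in the near-extremal limit

We use units $G=\hbar=c=1$ and write the spherically symmetric metric as

$$ds^2=\frac{Q^3}{r}\,g_{ab}dx^adx^b+r^2d\Omega^2,\qquad r^2=Q^2+2\Phi . \tag{1}$$

After the Maxwell field is eliminated at fixed charge $Q>0$, the action with a neutral massless scalar is, up to a topological term,

$$S=\frac12\int d^2x\sqrt{-g}\,\Big[\Phi R+2\frac{Q^3}{r^3}\Phi-\frac{r^2}{Q^2}(\nabla\varphi)^2\Big]. \tag{2}$$

Here $\varphi$ is the four-dimensional scalar multiplied by $\sqrt{4\pi}\,Q$. The Poisson–Israel mass function $M$ satisfies

$$\mu\equiv 2Q^3(M-Q)=\frac{Q^3(r-Q)^2}{r}-(\nabla\Phi)^2 . \tag{3}$$

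The near-extremal limit is $Q\to\infty$ at fixed $\Phi$. It gives JT gravity [11], with

$$R=-2,\qquad \nabla_a\nabla_b\Phi-g_{ab}(\Box-1)\Phi=-T_{ab},\qquad \mu=\Phi^2-(\nabla\Phi)^2 . \tag{4}$$

The entropy above extremality is $2\pi\Phi$. We do not assume it to be large, so the gravitational fluctuations may be strong. From now on we work in this limit.

We choose coordinates in which the two-dimensional metric is $-4\,du\,dv/(1+uv)^2$. The interior is $u,v<0$. The right and left event horizons are $u=-\infty$ and $v=-\infty$, and the Cauchy horizon of the right exterior is $v=0$. On the right event horizon $-1/v$ is an affine parameter. The variable

$$s=-\log|v|$$

is the advanced time in units of the inverse surface gravity, and a dot will denote $d/ds$.

We let $\varphi$ carry the influx and a second scalar $\tilde\varphi$ the outflux, both with Dirichlet conditions at the AdS boundaries. Each field is then determined by its values on one complete null line. We use the extensions of the two event horizons, so that the data are functions $\varphi(v)$ and $\tilde\varphi(u)$ on the real line. Put $T=(\partial_v\varphi)^2$ and $\tilde T=(\partial_u\tilde\varphi)^2$.

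For data supported at $v<0$ and $u<0$, substitution shows that (4) is solved in the interior by

$$\Phi=-\frac{h(1-uv)+\alpha v+\beta u}{1+uv},\qquad \mu=h^2+\alpha\beta, \tag{5}$$

where

$$dh=-vT\,dv-u\tilde T\,du,\qquad d\alpha=T\,dv-u^2\tilde T\,du,\qquad d\beta=\tilde T\,du-v^2T\,dv . \tag{6}$$

On the right event horizon $\Phi=h-\beta/v$. Its area must stop changing once the influx has passed, so there $\beta$ tends to zero and $h$ to a final value $k_R$. Likewise $\alpha\to0$ and $h\to k$ on the left event horizon. Define

$$P=\int T\,dv,\qquad B=-\int vT\,dv, \tag{7}$$

and $\tilde P,\tilde B$ in the same way. Integrating (6) gives $k_R=k+B-\tilde B$. The mass on the Cauchy horizon behind the outflux is

$$\mu=(k+B)^2+P\tilde P . \tag{8}$$

This is a form of the Dray–'t Hooft–Redmount relation [12]. It is the Casimir of the combined $SL(2,\mathbb R)$ charge of $\varphi$ and the left boundary. It is therefore a gauge-invariant observable for arbitrary data, and we use it as the mass in general.

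Next we need the symplectic structure. JT gravity is equivalent to matter on a rigid AdS$_2$ together with two spacelike separated boundary particles, subject to the vanishing of the total $SL(2,\mathbb R)$ charge [11, 13]. In a Poincaré chart each particle has coordinates $(x,\chi)$ and a Hamiltonian proportional to $p_\chi^2+2p_xe^\chi$. This quantity equals the square of the final horizon value of $\Phi$.

At late times $\chi\to-\infty$ linearly and the potential switches off. The end point $x_\infty$ and the intercept $\chi_\infty$ of the asymptote are then canonical coordinates, being limits of canonical flows. Their momenta are $p_x$ and, on the left, $-k$. The gauge group acts by $x_\infty\to g(x_\infty)$ and $\chi_\infty\to\chi_\infty+\log g'(x_\infty)$.

We fix the gauge completely by placing the two end points at the future ends of our event horizons and setting $\chi_\infty=0$ on the right. The three constraints determine the three momenta conjugate to these frozen coordinates, one of the relations being $k_R=k+B-\tilde B$. What remains is $k$, its conjugate, and the matter data with their free brackets.

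Quantizing this reduced phase space gives

$$\mathcal H=L^2(\mathbb R,dk)\otimes\mathcal F\otimes\tilde{\mathcal F},\qquad \varphi(v)=\int_0^\infty\frac{dq}{\sqrt{4\pi q}}\big(a_qe^{-iqv}+a_q^*e^{iqv}\big), \tag{9}$$

where $\mathcal F$ and $\tilde{\mathcal F}$ are the Fock spaces of the two fields. The vacuum $\Omega\in\mathcal F$ defines the Hartle–Hawking state $\omega_0$, which has temperature $1/2\pi$ with respect to $s$.

The operator $P=\int q\,a_q^*a_q\,dq$ is non-negative, and $e^{itB}Pe^{-itB}=e^{-t}P$. Off the kernel of $P\tilde P$, the operators $y=\log(P\tilde P)$ and $k+B$ therefore form a canonical pair, and (8) is the Liouville Hamiltonian $-\partial_y^2+e^y$. On the kernel it is $(k+B)^2$. Thus $\mu$ is self-adjoint, and as a quadratic form

$$\mu\ \ge\ P\tilde P . \tag{10}$$

For convenience we have kept all real values of $k$ and $k_R$, although a black hole with two exteriors has $k,k_R>0$. Both operators commute with $\mu$, so restriction to this sector is ordinary conditioning. The lower bounds of Sections 4.1 and 4.2 hold in all states, including those of this sector. In any given state, the excluded probability can be made arbitrarily small by shifting the wave function of $k$.

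## 3. Quantum states near the Cauchy horizon

Let $\mathcal A(a,b)$ be the von Neumann algebra generated by the Weyl operators $e^{iJ(g)}$, where $J(g)=\int g\,\partial_v\varphi\,dv$ and $g$ is smooth and supported in $(a,b)$. We use three standard facts [14, 15].

1. Algebras of disjoint intervals commute, and $\mathcal A(a,b)$ and $\mathcal A(b,c)$ together generate $\mathcal A(a,c)$.
2. A diffeomorphism supported in an interval is implemented by a unitary in the algebra of that interval.
3. $\mathcal F$ is the neutral sector of a free chiral Dirac fermion $\psi$, with $\partial_v\varphi=\sqrt\pi:\!\psi^*\psi\!:$ and the same operator $P$.

A positive functional on an algebra is called *normal* if it is given by a positive trace-class operator on $\mathcal F$. By an *influx state* $\omega$ we mean a state on the union of the algebras $\mathcal A(a,b)$, $-\infty<a<b<0$, which is normal on each of them. This assumes regularity at finite advanced time and nothing about the limit $v\to0$.

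Let $\mathfrak A_\delta$ be the union of the $\mathcal A(-\delta,-\varepsilon)$ over $0<\varepsilon<\delta$, and let $\|\cdot\|_\delta$ be the norm of a functional on it. Define

$$\sigma(\omega)=\lim_{\delta\to0}\tfrac12\|\omega-\omega_0\|_\delta\ \in[0,1]. \tag{11}$$

The limit exists by monotonicity. It measures how well the influx can be told apart from the Hartle–Hawking state by measurements made arbitrarily close to the Cauchy horizon.

We shall twice use the elementary inequality

$$\iint_{v,v'<0}\frac{|f(v)-f(v')|^2}{(v-v')^2}\,dv\,dv'=\iint\frac{|f(s)-f(s')|^2}{4\sinh^2\frac12(s-s')}\,ds\,ds'\le\frac{2\pi^2}{3}\int\dot f^2ds . \tag{12}$$

It follows from $\int|f(s+t)-f(s)|^2ds\le t^2\int\dot f^2ds$, and it also holds with all integrals restricted to $-\delta<v<0$. Taken over the whole line, the first integral equals $\int|q||\hat f(q)|^2dq$, where $\hat f(q)=\int fe^{iqv}dv$.

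### 3.1 States of bounded energy

Let $\Pi_E$ project onto $P\le E$. We first show that states of bounded $P$ look like the vacuum on short intervals, uniformly in the state. Precisely, for a unit vector $\xi=\Pi_E\xi$, an operator $A\in\mathcal A(-\delta,0)$ and $E\delta<1$,

$$|\langle\xi,A\xi\rangle-\omega_0(A)|\le\zeta(E\delta)\,\|A\|,\qquad \zeta(x)=\frac{C}{\sqrt{\log(1/x)}}, \tag{13}$$

with an absolute constant $C$. Statements of this kind are familiar from phase space conditions in field theory. Our derivation uses a local implementation of the flip, an idea taken from the same literature [16].

Take two copies $\psi_1,\psi_2$ of the fermion in the state $\Psi=\xi\otimes\Omega$. For a smooth real function $\eta$ of compact support put

$$Y=i\int\eta\,(\psi_1^*\psi_2-\psi_2^*\psi_1)\,dv .$$

The unitary $e^{i\pi Y/2}$ rotates $(\psi_1,\psi_2)$ through the angle $\pi\eta(v)/2$ [15]. If $\eta=1$ on $[-\delta,0]$, it carries $A\otimes1$ into $1\otimes A$. The left side of (13) is therefore at most

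$$2\|A\|\,\|(e^{i\pi Y/2}-1)\Psi\|\le\pi\|A\|\,\|Y\Psi\| .$$

Let $c_q$ and $d_q$ be the Fourier modes of $\psi_1$ and $\psi_2$. Then

$$\int\eta\,\psi_2^*\psi_1\,dv=\frac1{2\pi}\iint\hat\eta(q-q')\,d_q^*c_{q'}\,dq\,dq' .$$

On $\Psi$ only $q>0$ contributes, because the second copy is in the vacuum. Only $q'<E$ contributes, because $c_{q'}$ lowers $P$ by $q'$. A smeared fermion operator has norm equal to the $L^2$ norm of its test function, so this term has squared norm at most

$$\frac1{4\pi^2}\int_0^\infty dq\int_{-\infty}^Edq'\,|\hat\eta(q-q')|^2 .$$

The other term of $Y\Psi$ is orthogonal to this one and obeys the same bound, by charge conjugation. Hence

$$\|Y\Psi\|^2\le\frac1{2\pi^2}\int(|q|+E)\,|\hat\eta(q)|^2dq . \tag{14}$$

Fix a smooth step function $0\le\eta_0\le1$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and choose $\eta(v)=\eta_0\big(L^{-1}\log(|v|/\delta)\big)$. Since $\eta$ is even, its double integral over the whole line is at most four times that in (12), and so is $O(1/L)$. Also $\int|\hat\eta|^2dq\le4\pi\delta e^L$. Thus (14) is $O(L^{-1}+E\delta e^L)$, and the choice $L=\frac12\log(1/E\delta)$ gives (13).

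### 3.2 A lower bound on the mass

As in the classical theory, an outflux must be present. We fix its state and assume that it contains at least one quantum, so that $\mathrm{Prob}(\tilde P=0)=0$.

Let $F$ project onto $\mu\le m$, and $\tilde\Pi$ onto $\tilde P\ge\tau$. Since $(1-\Pi_E)\tilde\Pi\le P\tilde P/E\tau$, Eq. (10) gives

$$\|(1-\Pi_E)\tilde\Pi F\|\le\sqrt{m/E\tau}. \tag{15}$$

For any operator $0\le X\le1$ we have $X^2+F\le1+\|XF\|$. Indeed, $X^2+F$ has the same norm as the block matrix with diagonal entries $X^2,F$ and off-diagonal entries $XF,FX$. In every state, therefore,

$$\mathrm{Prob}(\mu>m)\ge\langle X^2\rangle-\|XF\| . \tag{16}$$

Take $X=A^{1/2}\tilde\Pi$, where $A\in\mathcal A(-\delta,0)$ and $0\le A\le1$. Inserting $1=\Pi_E+(1-\Pi_E)$ and using (13) and (15), we find

$$\|XF\|\le\sqrt{\omega_0(A)+\zeta(E\delta)}+\sqrt{m/E\tau}.$$

Moreover $\langle X^2\rangle\ge\langle A\rangle-\mathrm{Prob}(\tilde P<\tau)$. With $E=\sqrt{m/\delta}$ and $\tau=(m\delta)^{1/4}$ we obtain, for $m\delta<1$,

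$$\mathrm{Prob}(\mu>m)\ge\langle A\rangle-\sqrt{\omega_0(A)}-Z(m\delta), \tag{17}$$

where

$$Z(x)=\zeta(x^{1/2})^{1/2}+x^{1/8}+\mathrm{Prob}(\tilde P<x^{1/4}).$$

The function $Z$ tends to zero as $x\to0$, and it depends only on the outflux. Thus any measurement near the Cauchy horizon that rules out the vacuum forces the mass to be large. This holds whatever the wave function of the geometry, and however it is entangled with the matter.

### 3.3 Regular and singular parts of the influx

Let $\pi$ be the GNS representation of $\omega$, with cyclic vector $\xi$. It is normal on each $\mathcal A(a,b)$ with $b<0$, because the vectors $\pi(A)\xi$ with local $A$ are dense and define normal functionals there. On $\mathfrak A_\delta$ it splits uniquely into a part that is normal with respect to the Fock representation and a part disjoint from that representation [17]. Let $z_\delta$, which lies in the centre of $\pi(\mathfrak A_\delta)''$, project onto the normal part.

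This projection does not depend on $\delta$. It commutes with $\pi(\mathfrak A_\delta)$ because it is central, and with $\pi(\mathcal A(a,-\delta))$ by locality. By fact 1 it commutes with the whole representation. By fact 2 there is a unitary $U$, localized in a compact part of $v<0$, with $U\mathfrak A_\delta U^*=\mathfrak A_{\delta'}$. Conjugation by $U$ preserves normality, so $z_{\delta'}=\pi(U)z_\delta\pi(U)^*=z_\delta$.

Call the common projection $z$, and put $\omega_r(A)=\langle\xi,z\pi(A)\xi\rangle$. Then

$$\omega=\omega_r+\omega_s$$

is a sum of positive functionals. On every $\mathfrak A_\delta$ the first is normal and the second is disjoint from the Fock representation. The norm is additive across this splitting [17], so

$$\|\omega-\omega_0\|_\delta=\omega_s(1)+\|\omega_r-\omega_0\|_\delta .$$

The operator representing $\omega_r$ on $\mathfrak A_1$ can be approximated in trace norm by operators of bounded $P$. Hence (13) gives $\|\omega_r-\omega_r(1)\omega_0\|_\delta\to0$, and it follows that

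$$\sigma(\omega)=\omega_s(1). \tag{18}$$

Additivity also gives $\|\omega_s-\omega_0\|_\delta=\sigma+1$. So for all $\delta,\theta>0$ there is an $A\in\mathfrak A_\delta$ with $0\le A\le1$ and $\omega_s(A)-\omega_0(A)\ge\sigma-\theta$. Since $\omega_s(A)\le\sigma$, this operator satisfies

$$\omega(A)\ge\sigma-\theta,\qquad\omega_0(A)\le\theta . \tag{19}$$

## 4. Mass inflation in quantum gravity

### 4.1 The general formula

Classically one follows the mass as the influx up to $v=-\varepsilon$ is included, and lets $\varepsilon\to0$. In the quantum theory the sharply truncated integral of $T$ has infinite fluctuations and is not an operator. We ask instead how small the mass can be, given what has already fallen in.

A *completion at $\varepsilon$* is a density matrix on $\mathcal H$ that agrees with $\omega$ on $\mathcal A(-1,-\varepsilon)$ and has the prescribed reduced state of the outflux. Everything else about it is arbitrary. Put

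$$I_\varepsilon(m)=\inf_{\text{completions at }\varepsilon}\mathrm{Prob}(\mu>m).$$

This quantity increases as $\varepsilon\to0$ and decreases with $m$. We call its limit, first in $\varepsilon$ and then in $m$, the probability of mass inflation.

Classically the infimum of (8) over completions is $\tilde P\int_{-1}^{-\varepsilon}T\,dv$, so the definition reproduces the usual criterion. The idea of minimizing over completions is due to Wall, who applied it to the mean energy [18].

Our main result is that *for every influx state*

$$\lim_{m\to\infty}\ \lim_{\varepsilon\to0}I_\varepsilon(m)=\sigma(\omega). \tag{20}$$

For the lower bound, fix $m$ and choose $A$ as in (19). It belongs to some $\mathcal A(-\delta,-\varepsilon_0)$, so every completion at $\varepsilon<\varepsilon_0$ has $\langle A\rangle=\omega(A)$. By (17),

$$I_\varepsilon(m)\ge\sigma-\theta-\sqrt\theta-Z(m\delta).$$

Letting $\varepsilon\to0$ and then $\delta,\theta\to0$ gives $\lim_\varepsilon I_\varepsilon(m)\ge\sigma$ for every $m$.

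For the upper bound, represent $\omega_r$ on $\mathfrak A_1$ by a positive trace-class operator $\rho_r$, which does not depend on $\varepsilon$. On $\mathcal A(-1,-\varepsilon)$ the functional $\omega_s$ is dominated by $\omega$, so it is represented there by a positive operator $\rho_{s,\varepsilon}$ of trace $\sigma$. The product of $\rho_r+\rho_{s,\varepsilon}$ with the outflux state and a fixed state of $k$ is a completion.

The second term contributes at most $\sigma$ to $\mathrm{Prob}(\mu>m)$. The contribution of the first is independent of $\varepsilon$, and it tends to zero as $m\to\infty$ because $\mu$ is self-adjoint. This proves (20).

One consequence is that *mass inflation requires infinite relative entropy*. Monotonicity of relative entropy under the measurement (19) gives

$$S(\omega\|\omega_0)\ge(\sigma-\theta)\log(1/\theta)-\log2$$

on $\mathcal A(-1,-\varepsilon)$ for small $\varepsilon$. If these entropies stay bounded as $\varepsilon\to0$, then $\sigma=0$. Semiclassically, this relative entropy measures the generalized entropy produced on the event horizon [19].

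### 4.2 Stationary influx

Suppose that $\omega$ is invariant under translations of $s$. Suppose also that it is mixing, in the sense that correlations of Weyl operators factorize at large separation in $s$. The state $\omega_0$ has both properties.

If $\omega\ne\omega_0$, the two states differ on the real or imaginary part of some Weyl operator. The average of $N$ successive translates of this observable has the same two mean values, and by mixing its variance tends to zero in both states. For any $\theta>0$, Chebyshev's inequality then gives a local spectral projection $A$ with $\omega(A)\ge1-\theta$ and $\omega_0(A)\le\theta$.

By stationarity we may move $A$ into $\mathcal A(-\Lambda\varepsilon,-\varepsilon)$, with $\Lambda$ independent of $\varepsilon$. Applying (17) with $\delta=\Lambda\varepsilon$, we find

$$I_\varepsilon(m_\varepsilon)\to1\qquad\text{whenever}\qquad\varepsilon\,m_\varepsilon\to0 . \tag{21}$$

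Thus *every stationary mixing influx other than the Hartle–Hawking state causes mass inflation with probability one, at a rate of at least $1/|v|=e^{s}$*. This is the rate found in [4] for the expectation value in special states. Here it holds for the measured mass, and no completion avoids it.

As an example, take thermal radiation of temperature $\gamma/2\pi$ with respect to $s$, and add a coherent beam $\langle\varphi\rangle=bs$. The thermal state is the pull-back of the vacuum by $v\mapsto-|v|^\gamma$, or by $v\mapsto s$ if $\gamma=0$. It is therefore an influx state by fact 2. It is mixing because it is Gaussian with decaying covariance. The mean flux is

$$\langle T\rangle=\frac1{v^2}\Big(b^2+\frac{\gamma^2-1}{48\pi}\Big). \tag{22}$$

For $\gamma<1$ and $b^2=(1-\gamma^2)/48\pi$ this vanishes identically, and the semiclassical equations see a regular Cauchy horizon. Nevertheless (21) applies. In the present model this proves the behaviour anticipated in [10].

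The rate in (21) cannot be improved in general. For $\gamma=1$, complete the profile $bs$ to an even function of $v$, flattened on the scale $|v|<\varepsilon$ and cut off outside $|v|\le1$. Its coherent vector has $\langle P\rangle=O(1/\varepsilon)$. By evenness $\langle B\rangle=0$, and by scale invariance of the norm (12) the variance of $B$ is bounded. Hence $\langle\mu\rangle=O(1/\varepsilon)$ if $\langle k^2\rangle$ and $\langle\tilde P\rangle$ are finite.

### 4.3 Classical influx

Let $\omega_f$ be the vacuum displaced by a profile $f(v)$, smooth for $v<0$. Every completion has

$$\langle P\rangle\ge\int q\,|\langle a_q\rangle|^2dq\ge\int_{-1}^{-\varepsilon}f'^2dv=\int_0^{\log(1/\varepsilon)}e^s\dot f^2ds . \tag{23}$$

For product states $\langle\mu\rangle\ge\langle P\rangle\langle\tilde P\rangle$. The mean mass therefore diverges whenever the classical mass does.

The probability obeys a different criterion, which comes from the standard condition for a coherent state to be normal:

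$$\sigma(\omega_f)=\begin{cases}0&\text{if }\displaystyle\iint_{(-\delta,0)^2}\frac{|f(v)-f(v')|^2}{(v-v')^2}\,dv\,dv'<\infty\text{ for some }\delta,\\[6pt]1&\text{otherwise.}\end{cases} \tag{24}$$

If the integral is finite, reflect $f$ about $v=0$ and cut it off smoothly. The result lies in $H^{1/2}(\mathbb R)$ and defines a coherent vector in $\mathcal F$ that agrees with $\omega_f$ near $v=0$. Hence $\sigma=0$.

Conversely, if $\sigma<1$, then $\|\omega_f-\omega_0\|_\delta<2$ for some $\delta$. In the two states $J(g)$ is Gaussian, with means $\int gf'$ and $0$, and with a common variance proportional to $\int|q||\hat g|^2dq$. For $g$ supported in $(-\delta,0)$, the ratio of the mean to the standard deviation must be bounded, or the states could be distinguished arbitrarily well. By the Riesz theorem, $f'$ then agrees on $(-\delta,0)$ with the derivative of a function whose double integral over the whole line is finite. This proves (24).

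By (6), $\int\dot f^2ds$ is the total growth of $h$ on the event horizon. Comparing (24) with (12), we conclude that *a classical influx under which the black hole settles to a finite area has zero probability of causing mass inflation*.

### 4.4 The Price tail

Finally we find the distribution of the mass for the influx of Poisson and Israel. Let $f=\lambda f_1$, where $f_1$ is smooth for $v<0$, vanishes for $v\le-1$ and for $v\ge0$, and equals $s^{-p}$ at large $s$. We assume $p>1/2$, which includes the exponents of Price's law [20]. Since $\lambda^2$ scales as $1/\hbar$, the classical limit is $\lambda\to\infty$.

Put $q=e^{s_0}$ with $s_0$ large, and split the Fourier integral of $f_1'$ at $|v|=1/q$. In the inner part, replace $e^{iqv}$ by $1$. In the outer part, integrate by parts. This gives

$$\big|\widehat{f_1'}(q)+f_1(s_0)\big|\le\int_{s_0}^\infty|\dot f_1|e^{s_0-s}ds+|\dot f_1(s_0)|+\int_0^{s_0}|\dot f_1+\ddot f_1|e^{s-s_0}ds=O(s_0^{-p-1}).$$

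At small $q$ we have $\widehat{f_1'}(q)=O(q)$. The mean number of quanta with momentum above $E$ is therefore

$$n(E)=\int_E^\infty\frac{|\widehat{f'}(q)|^2}{\pi q}\,dq\sim\Big(\frac{\ell}{\log E}\Big)^{2p-1},\qquad \ell^{\,2p-1}=\frac{\lambda^2}{\pi(2p-1)}, \tag{25}$$

as $E\to\infty$, uniformly in $\lambda$. The total number $n(0)=O(\lambda^2)$ is finite, so $f$ defines a coherent vector in $\mathcal F$.

Let $\Psi$ be the product of this vector with fixed vectors for $k$ and the outflux, with $\langle k^2\rangle$ and $\langle\tilde P\rangle$ finite. It is a completion for every $\varepsilon$.

In a coherent state the momenta of the quanta form a Poisson process, and $P$ is their sum. Write $t(E)=\mathrm{Prob}(P>E)$ and let $0<\theta<1$. A single quantum above $E$ makes $P>E$. If there is none above $E^{1-\theta}$, then $P>E$ requires more than $E^\theta$ quanta. Hence

$$1-e^{-n(E)}\le t(E)\le1-e^{-n(E^{1-\theta})}+n(0)E^{-\theta}. \tag{26}$$

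It remains to compare $\mu$ with $P$. Taking $X=(1-\Pi_E)\tilde\Pi$ and $E=m^{1+\theta}$ in (15) and (16), we get

$$\mathrm{Prob}(\mu>m)\ge t(m^{1+\theta})\,\mathrm{Prob}(\tilde P\ge\tau)-(\tau m^\theta)^{-1/2}. \tag{27}$$

For the opposite bound put $\Psi_1=\eta_0(\log(P/E))\Psi$, so that $\|\Psi-\Psi_1\|^2\le t(E)$. The commutator of $B$ with this cutoff is bounded by $\sup|\eta_0'|$. Also $\|B\Psi\|=O(1+\lambda^2)$, because $vf'=-\dot f$ is a profile of the same kind with exponent $p+1$. Thus $\langle\Psi_1,\mu\Psi_1\rangle=O(1+\lambda^4+E)$. With $E=m^{1-\theta}$ and $m\ge1$, Markov's inequality gives

$$\mathrm{Prob}(\mu>m)^{1/2}\le t(m^{1-\theta})^{1/2}+C'(1+\lambda^2)\,m^{-\theta/2}. \tag{28}$$

We now take $m\to\infty$ at fixed $\lambda$, or else $\lambda\to\infty$ with $m=e^{x\ell}$. In both limits the error terms in (26)–(28), which contain negative powers of $m$, are negligible. Letting $\theta,\tau\to0$ afterwards, we obtain

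$$\mathrm{Prob}(\mu>m)\sim\Big(\frac{\ell}{\log m}\Big)^{2p-1}\qquad(m\to\infty), \tag{29}$$

and

$$\lim_{\lambda\to\infty}\mathrm{Prob}\big(\log\mu\le x\ell\big)=\exp\big(-x^{1-2p}\big)\qquad(x>0). \tag{30}$$

*The mass is finite with probability one, although all its positive moments are infinite.* The reason is that the tail contains only finitely many quanta. Inflation continues until the last of them arrives, and the Fréchet law (30) can be read as the distribution of that arrival time. The final value of $\log\mu$ is of order $\hbar^{-1/(2p-1)}$, so the classical divergence returns as $\hbar\to0$.

## 5. Conclusion

We have quantized the near-extremal limit of the spherically symmetric Einstein–Maxwell–scalar system and found the probability of mass inflation for every state of the influx. It is the weight of the part of the state that no Fock-space density matrix can describe near the Cauchy horizon. A steady departure from equilibrium makes the mass diverge with certainty, while a decaying classical tail does not make it diverge at all. A divergent mean flux is therefore neither necessary, by (22), nor sufficient, by (23) and (29).

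These results are exact in the limit (4), for fixed spacetime topology, with the influx specified on the event horizon and a second field carrying the outflux. We have not quantized the theory at finite $Q$.

The proofs of (20) and (21), however, use only the self-adjointness of $\mu$ and the inequality (10). The first term of (3) is non-negative for every $Q$, and the second is proportional to the product of the two null expansions. Both formulas would therefore hold in any finite-$Q$ quantization that represents these expansions by $P$ and $\tilde P$ and preserves the inequality. If backscattering is neglected, the Hartle–Hawking and Unruh influxes then have $\gamma=\kappa_+/\kappa_-$ and $\gamma=0$, where $\kappa_\pm$ are the two surface gravities. Both differ from one for a subextremal black hole. We thus expect mass inflation to be certain at finite $Q$, driven by the vacuum rather than by the Price tail. Constructing such a quantization, and removing the assumption of spherical symmetry, remain open problems.
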